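\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{C^{n,1}_{\mathrm{loc}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Derivatives that cannot be approximated]{A counterexample to $C^1$-fine approximation in smooth separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed subspace of $\ell_4$ has a $C^1$ diffeomorphism whose derivative cannot be approximated, even uniformly on compact sets, by derivatives of $C^2$ mappings. Thus the theorem of Moulis on $C^1$-fine approximation does not extend to all separable Banach spaces with a $C^\infty$ norm. On a subspace of $c_0$ there is, for every $n$, a $C^n$ diffeomorphism that cannot be approximated in this way by $C^{n+1}$ mappings.
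\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

A $C^1$ mapping between finite dimensional spaces can always be approximated, together with its derivative, by $C^\infty$ mappings. By a theorem of Whitney \cite{Wh} the approximating mapping may even be taken real analytic. On a separable Banach space the approximation of the values alone is well understood: if the space has a $C^k$ bump function, then every continuous mapping from it to any Banach space is a uniform limit of $C^k$ mappings \cite{BF}. The proof uses partitions of unity and gives no control of the derivative.

One says that $f\in C^1(X,Y)$ is \emph{$C^1$-finely approximated} by $C^k$ mappings if for every continuous $\e\colon X\to(0,\infty)$ there is $g\in C^k(X,Y)$ with
$$
\|f(x)-g(x)\|\le\e(x)\quad\text{and}\quad\|f'(x)-g'(x)\|\le\e(x)\qquad(x\in X).
$$
In 1971 Moulis \cite{M} proved that such approximation is possible for $X=c_0$ and $X=\ell_p$, with $k$ as large as the smoothness of $X$ allows. Azagra, Fry, G\'omez Gil, Jaramillo and Lovo \cite{AFGJL} extended this to arbitrary targets $Y$ and all spaces $X$ that have a Lipschitz $C^k$ bump function and an unconditional basis. H\'ajek and Johanis \cite{HJ1} showed that, for separable $X$ with such a bump function, the basis is not needed if $X$ or $Y$ is an absolute Lipschitz retract such as $c_0$ or a separable $C(K)$ space; see also \cite[Chapter 7]{HJ2}. This covers all real-valued functions. These theorems rest on smooth approximation of Lipschitz mappings, for which a recent list of known cases is given in \cite{JZa}. For approximation of first derivatives by real analytic mappings see \cite{AFK,Wa}.

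The theorems of \cite{M,AFGJL,HJ1} all assume some structure in one of the two spaces, in addition to the smoothness of $X$. They leave open whether smoothness is enough. If $X$ is separable and has a Lipschitz $C^k$ bump function, can every $C^1$ mapping from $X$ to a Banach space be $C^1$-finely approximated by $C^k$ mappings?

In this paper we show that the answer is negative for every $k\ge2$. The approximation fails when $\e$ is constant and the estimate is required only on a compact set. It fails for mappings of a uniformly convex space with a real analytic norm onto itself. It also fails for mappings with any prescribed finite number of continuous derivatives.

We note that negative results of a different kind are known for Hilbert space. Nemirovskii and Semenov \cite{NS} found a uniformly continuous function on the unit ball that is not a uniform limit of functions with uniformly continuous second derivative. Tsar'kov \cite{T} found a Lipschitz Hilbert-valued mapping that is not a uniform limit of mappings with uniformly continuous first derivative. In both examples the approximating mappings are required to be uniformly smooth on a ball. We impose no such requirement, and without it Hilbert space is covered by the theorem of Moulis.

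Our main result is that for $n\ge1$ and $2n<p<\infty$ some closed subspace of $\ell_p$ has a $C^n$ diffeomorphism whose first derivative cannot be approximated by derivatives of $C^{n+1}$ mappings on any non-empty open set. In $c_0$ one subspace serves for all $n$; see Theorem~\ref{th.diffeo}. If the target is allowed to differ from the domain, a suitable domain can be found inside every Banach space that fails cotype $2+\e$ for some $\e>0$, and the mappings that cannot be approximated are typical in the sense of Baire; see Theorem~\ref{th.cotype}. For real-valued functions, whose first derivatives can be approximated by \cite{HJ1}, we show in Theorem~\ref{th.scalar} that the same obstruction appears at the second derivative.

All three theorems follow from Theorem~\ref{th.functional}, whose proof occupies Sections~\ref{sec.spaces}, \ref{sec.trunc} and~\ref{sec.int}. It provides one compact set $K$ and one linear functional $J$ that test all smoother mappings at once. The functional is bounded by the supremum of the first derivative on $K$ and vanishes on every $C^{n+1}$ mapping, but not on every $C^n$ mapping. We describe it here for $n=1$.

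The domain $X$, defined in Section~\ref{sec.spaces}, is a real version of Davie's space without the approximation property \cite{D}. It is spanned by finite dimensional blocks $E_k$, and the normalised traces of a bounded operator over two consecutive blocks are exponentially close. The use of such traces goes back to Enflo \cite{E}. We apply the trace over $E_k$ to both arguments of the second derivative $g''(x)$ and average over $x\in K$. This gives a number $J_k(g)$. In Section~\ref{sec.int} we choose the measure on $K$ so that integrating one of the two traces by parts costs only a power of $k$, although $E_k$ has dimension $2^k$. The exponential gain in the other trace then shows that $J(g)=\lim J_k(g)$ exists and is controlled by $g'$ alone.

The target $Y$ is designed so that $J$ detects smoothness. Its elements record the tensors used in the traces, together with a decomposition of each tensor into a part with small entries and a sparse part. A bounded bilinear mapping cannot produce such a decomposition unless its double traces tend to zero. Hence $J(g)=0$ for every $C^2$ mapping $g$. On the other hand, in Section~\ref{sec.trunc} we decompose $x\otimes x$ by truncating the coefficients of $x$. The product of two truncated coefficients has a small first derivative, and this gives a $C^1$ mapping $f$ with $J(f)\ge1$. The contrast between non-linear and linear liftings is familiar from the non-linear geometry of Banach spaces; see for example Kalton \cite{Ka}. Here it occurs one order of differentiability higher.

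\section{Definitions and notations}\label{sec.def}

All spaces are real and all derivatives are Fr\'echet derivatives. If $U\subseteq X$ is open, then $\Cl(U,Y)$ denotes the class of $C^n$ mappings whose $n$-th derivative is locally Lipschitz. It contains $C^{n+1}(U,Y)$. We write $\cB^n(X,Y)$ for the space of all $f\in C^n(X,Y)$ such that
$$
\|f\|_{n,R}=\max_{0\le l\le n}\ \sup_{\|x\|\le R}\|f^{(l)}(x)\|
$$
is finite for every $R>0$. With these seminorms $\cB^n(X,Y)$ is a Fr\'echet space.

\begin{definition}
Let $n\ge1$. A mapping $f\in C^n(X,Y)$ is \emph{$n$-rigid} if for every non-empty open $U\subseteq X$ there are a compact set $L\subseteq U$ and $c>0$ such that
$$
\sup_{x\in L}\|f'(x)-g'(x)\|\ge c\qquad\text{for all }g\in\Cl(U,Y).
$$
\end{definition}

This property is unaffected by passing to equivalent norms.

We write $(\sum F_k)_q$ for the $\ell_q$-sum of a sequence of Banach spaces if $1\le q<\infty$, and for their $c_0$-sum if $q=\infty$. Every finite dimensional space is $2$-isomorphic to a subspace of some $\ell_\infty^d$, so a $c_0$-sum of finite dimensional spaces is isomorphic to a subspace of $c_0$.

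We use two results from the linear theory. The first is the theorem of Maurey and Pisier \cite{MP}: if $E$ is infinite dimensional and $p\in[2,\infty]$ is the infimum of its cotypes, then $E$ contains the spaces $\ell_p^d$, $d\ge1$, with uniformly bounded distortion. The second is the theorem of Johnson and Zippin \cite{JZ} that every quotient of $c_0$ is isomorphic to a subspace of $c_0$. Neither is needed for Theorem~\ref{th.diffeo}.

For $k\ge0$ let $N_k=2^k$ and $I_k=\{1,\dots,N_k\}$, and fix pairwise disjoint sets $\Omega_k$ with $3N_k$ elements. On $\Omega_k$ and its powers we use the uniform probability measure. The corresponding average, scalar product and $L_p$ norm are denoted by $\Av$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$. On $I_k$ and its powers we use the counting measure, and we denote the $\ell_p$ norm by $|\cdot|_p$.

Let $\cF$ be the space of finitely supported real functions on $\bigcup_k\Omega_k$. Functions on $\Omega_k$ are regarded as elements of $\cF$ that vanish elsewhere, and $\|x\|_\infty$ is the supremum norm of $x\in\cF$. We call a norm on $\cF$ \emph{$p$-admissible} if there is $A\ge1$ such that
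\begin{equation}\label{eq.adm}
A^{-1}\max_k\bigl\|x|_{\Omega_k}\bigr\|_p\le\|x\|\le A\sum_k\bigl\|x|_{\Omega_k}\bigr\|_p\qquad(x\in\cF).
\end{equation}
The basic example is the norm of $(\sum L_p(\Omega_k))_p$. In this case the completion of $\cF$ is isometric to $\ell_p$ if $p<\infty$, and to $c_0$ if $p=\infty$. Further examples come from the following standard argument.

\begin{lemma}\label{lem.embed}
Suppose that a Banach space $E$ contains the spaces $\ell_p^d$ with uniformly bounded distortion. Then $\cF$, with some $p$-admissible norm, is isometric to a subspace of $E$.
\end{lemma}

\begin{proof}
Every subspace $E_0\subseteq E$ of finite codimension $c$ contains the spaces $\ell_p^d$ with the same bound on the distortion. Indeed, split the basis of a copy of $\ell_p^{d(c+1)}$ into $d$ groups of $c+1$ vectors, and choose a non-zero vector of $E_0$ in the span of each group.

We may therefore choose inductively subspaces $H_k\subseteq E$, uniformly isomorphic to $L_p(\Omega_k)$, and increasing finite subsets $\Gamma_k$ of the unit ball of $E^*$ such that $\|x\|\le2\max_{x^*\in\Gamma_k}|x^*(x)|$ on $H_0+\dots+H_k$ and every element of $\Gamma_k$ vanishes on $H_{k+1}$. For a finite sum $x=\sum x_k$ with $x_k\in H_k$ we then have $\|x_0+\dots+x_k\|\le2\|x\|$, and so $\|x_k\|\le4\|x\|$. This and the triangle inequality give \eqref{eq.adm}.
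\end{proof}

\section{Main results}\label{sec.main}

We first state the existence of the functional described in the introduction.

\begin{theorem}\label{th.functional}
Let $2<p\le\infty$ and equip $\cF$ with a $p$-admissible norm. The completion of $\cF$ has a closed subspace $X$ with the following property.

Let $n\ge1$, $2n<r\le\infty$ and $1\le q\le\infty$. Then there are finite dimensional spaces $F_k$, a closed subspace $Y$ of $(\sum F_k)_q$, a compact set $K\subseteq X$, a constant $C$ and a linear functional $J$, defined on $Y$-valued mappings of class $C^1$ in a neighbourhood of $K$, such that
\begin{enumerate}
\item[(1)] $|J(g)|\le C\sup_{x\in K}\|g'(x)\|$ for every such mapping $g$,
\item[(2)] $J(g)=0$ whenever $g$ is of class $\Cl$ in a neighbourhood of $K$, and
\item[(3)] $J(f)\ne0$ for some $f\in\cB^n(X,Y)$.
\end{enumerate}
Moreover, $Y$ is defined by linear equations each of which involves only finitely many of the summands $F_k$. If $p=q=r<\infty$, then $Y$ is isometric to a subspace of $\ell_p$.
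\end{theorem}

We prove Theorem~\ref{th.functional} at the end of Section~\ref{sec.int}. The next lemma transfers its conclusion from one compact set to all open sets.

\begin{lemma}\label{lem.baire}
Let $X$ be separable, let $K\subseteq X$ be compact, and suppose that $J$ satisfies (1), (2) and (3) of Theorem~\ref{th.functional}. Then the $n$-rigid mappings form a residual subset of $\cB^n(X,Y)$.
\end{lemma}

\begin{proof}
Let $a$ run over a countable dense subset of $X$ and $t$ over the positive rationals. For $g$ of class $C^1$ near $a+tK$, let $J_{a,t}(g)$ be the value of $J$ at the mapping $x\mapsto g(a+tx)$. By (1),
$$
|J_{a,t}(g)|\le Ct\sup_{a+tK}\|g'\|.
$$
Thus $J_{a,t}$ is continuous on $\cB^n(X,Y)$, and by (3) it is not identically zero there. Its kernel is therefore closed and nowhere dense. Hence the mappings $f$ with $J_{a,t}(f)\ne0$ for all $a$ and $t$ form a residual set.

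Take such an $f$ and a non-empty open set $U$. Choose $a$ and $t$ so that $L=a+tK\subseteq U$. If $g\in\Cl(U,Y)$, then $J_{a,t}(g)=0$ by (2), and so
$$
\sup_L\|f'-g'\|\ge\frac{|J_{a,t}(f)|}{Ct}>0.
$$
The middle term does not depend on $g$.
\end{proof}

\begin{theorem}\label{th.cotype}
Let $E$ be a Banach space that fails to have cotype $2+\e$ for some $\e>0$. Then there are a separable closed subspace $X$ of $E$ and a closed subspace $Y$ of $c_0$ such that, for every $n\ge1$, the $n$-rigid mappings form a residual subset of $\cB^n(X,Y)$.
\end{theorem}

\begin{proof}
For some $p\in(2,\infty]$ the space $E$ contains the spaces $\ell_p^d$ with uniformly bounded distortion. This is obvious if $E=c_0$, and in general it is the Maurey--Pisier theorem. By Lemma~\ref{lem.embed} we may take the space $X$ of Theorem~\ref{th.functional} inside $E$.

For each $n$ let $Y_n$ be the space given by that theorem with $r=q=\infty$. The $c_0$-sum $Y$ of the spaces $Y_n$ lies in a $c_0$-sum of finite dimensional spaces, so it is isomorphic to a subspace of $c_0$. Applying the $n$-th functional to the $Y_n$-component of a $Y$-valued mapping gives a functional that satisfies the hypotheses of Lemma~\ref{lem.baire}.
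\end{proof}

\begin{theorem}\label{th.diffeo}
If $n\ge1$ and $2n<p<\infty$, then some closed subspace $Z$ of $\ell_p$ has an $n$-rigid $C^n$ diffeomorphism $\Phi\colon Z\to Z$. There is also a closed subspace of $c_0$ that has such a diffeomorphism for every $n\ge1$.
\end{theorem}

\begin{proof}
For the first statement, Theorem~\ref{th.functional} with $q=r=p$ and Lemma~\ref{lem.baire} give subspaces $X,Y$ of $\ell_p$ and an $n$-rigid $f\colon X\to Y$. For the second, take $X$, $Y$ and $f$ from Theorem~\ref{th.cotype} with $E=c_0$, and let $p=\infty$. In both cases put
$$
Z=X\oplus_pY,\qquad\Phi(x,y)=(x,y+f(x)).
$$
The mapping $\Phi$ and its inverse $(x,y)\mapsto(x,y-f(x))$ are of class $C^n$.

A non-empty open set $U\subseteq Z$ contains a set $U_1\times\{y_0\}$ with $U_1$ non-empty and open in $X$. Given $\Psi\in\Cl(U,Z)$, let $g(x)$ be the $Y$-component of $\Psi(x,y_0)$. Then $g\in\Cl(U_1,Y)$ and
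$$
\|f'(x)-g'(x)\|\le\|\Phi'(x,y_0)-\Psi'(x,y_0)\|\qquad(x\in U_1).
$$
As $f$ is $n$-rigid, so is $\Phi$.
\end{proof}

\begin{theorem}\label{th.scalar}
For every $n\ge2$ there are a closed subspace $Z$ of $c_0$ and a function $\Phi\in C^n(Z,\R)$ such that every non-empty open $U\subseteq Z$ contains a compact set $L$ with
$$
\inf_{\Psi\in C^{n+2}(U,\R)}\ \sup_{L}\|\Phi''-\Psi''\|>0.
$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th.functional} in $c_0$, with $p=r=\infty$ and $q=1$, and let $f\colon X\to Y$ be $n$-rigid. The space $(\sum F_k)_1$ is the dual of $H=(\sum F_k^*)_\infty$, and the equations defining $Y$ are given by elements of $H$. Hence $Y=W^*$ for a quotient $W$ of $H$. The space $W$ is isomorphic to a quotient of a subspace of $c_0$, and so to a subspace of a quotient of $c_0$. By the Johnson--Zippin theorem, $Z=X\oplus_\infty W$ is isomorphic to a subspace of $c_0$.

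Let $\Phi(x,w)=f(x)(w)$. Given $U$, choose a non-empty open $U_1\subseteq X$ and $w_0\in W$ with $U_1\times\{w_0\}\subseteq U$. For $\Psi\in C^{n+2}(U,\R)$ let $g(x)\in W^*=Y$ be the partial derivative of $\Psi$ with respect to $w$ at $(x,w_0)$. Then $g\in C^{n+1}(U_1,Y)$ and
$$
\bigl(f'(x)h-g'(x)h\bigr)(w)=(\Phi''-\Psi'')(x,w_0)\bigl[(h,0),(0,w)\bigr].
$$
The conclusion follows from the rigidity of $f$.
\end{proof}

\noindent\textbf{Conclusion.}
The fourth power of the norm of $\ell_4$ is a polynomial, so every subspace of $\ell_4$ has a Lipschitz $C^\infty$ bump function. The same is true for subspaces of $c_0$, which has an equivalent $C^\infty$ norm \cite{BF}. Theorem~\ref{th.diffeo} with $n=1$ and $p=4$ therefore answers the question from Section~\ref{sec.intro}. For $n=1$ the condition $p>2$ cannot be weakened to $p\ge2$, by the theorem of Moulis. Theorem~\ref{th.cotype} shows that the target $c_0$ in the theorem of H\'ajek and Johanis cannot be replaced by its subspaces. It also shows that if $C^1$-fine approximation by $C^2$ mappings holds on all separable subspaces of $E$, for all targets, then $E$ has cotype $2+\e$ for every $\e>0$. Our method depends on the failure of the approximation property, and it does not decide whether a Schauder basis could replace the unconditional basis in \cite{AFGJL}.

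\section{The spaces}\label{sec.spaces}

From now on we fix $p\in(2,\infty]$ and a $p$-admissible norm on $\cF$. The letter $C$ denotes constants that may change from line to line and may depend on the fixed parameters, but never on $k$.

The first estimate in the next lemma is Davie's \cite{D}. We include the proof, since we need real scalars and one further choice of signs.

\begin{lemma}\label{lem.davie}
For every $k\ge0$ there is an orthonormal basis
$$
\{\sigma_{k,j}:j\in I_k\}\cup\{\tau_{k,j}:j\in I_{k+1}\}
$$
of $L_2(\Omega_k)$, consisting of functions bounded by $\sqrt2$, and there are functions $\rho_{k,j}=\pm\sigma_{k,j}$, with the following property. Put
$$
e_{k,j}=\sigma_{k,j}+\tau_{k-1,j}\qquad(k\ge1,\ j\in I_k)
$$
and, for $k\ge1$ and $\omega\in\Omega_k$,
$$
\alpha_\omega=\frac1{N_k}\sum_{j\in I_k}\sigma_{k,j}(\omega)e_{k,j},\qquad
\beta_\omega=\frac1{N_{k+1}}\sum_{j\in I_{k+1}}\tau_{k,j}(\omega)e_{k+1,j},
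$$
$$
\psi_\omega=\frac1{N_k}\sum_{j\in I_k}\rho_{k,j}(\omega)e_{k,j}.
$$
Then $\|\beta_\omega-\alpha_\omega\|_\infty\le C\sqrt{k/N_k}$ and $\|\psi_\omega\|_\infty\le C\sqrt{k/N_k}$.
\end{lemma}

\begin{proof}
Suppose that $\zeta_1,\dots,\zeta_N$ are independent random vectors in $\ell_\infty^D$ with mean zero and norm at most $b$. By Hoeffding's inequality \cite{Ho}, each coordinate of their sum exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2Nb^2))$. Hence with positive probability the sum has norm at most $b\sqrt{2N\log(4D)}$. We use this three times, with $N=N_k$ and $D\le CN_k^2$.

Identify $\Omega_k$ with the cyclic group of order $d=3N_k$. The functions
$$
\omega\mapsto\cos(2\pi l\omega/d)+\sin(2\pi l\omega/d),\qquad 0\le l<d,
$$
form an orthonormal basis and are bounded by $\sqrt2$. Divide them into $N_k$ triples. In the $j$-th triple choose one function uniformly at random, independently for different $j$, and call it $\sigma_{k,j}$. Enumerate the remaining $2N_k$ functions as $\tau_{k,j}$. Each triple contributes a bounded term of mean zero to the expression below. So for $k\ge1$ we can arrange that
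\begin{equation}\label{eq.dav1}
\Bigl|\sum_{j\in I_{k+1}}\tau_{k,j}(\omega)\tau_{k,j}(\omega')-2\sum_{j\in I_k}\sigma_{k,j}(\omega)\sigma_{k,j}(\omega')\Bigr|\le C\sqrt{kN_k}
\end{equation}
for all $\omega,\omega'\in\Omega_k$. For $k=0$ the choice is arbitrary.

Having done this for all $k$, multiply the functions $\sigma_{k,j}$ by independent random signs. This does not affect \eqref{eq.dav1}, and a suitable choice gives
\begin{equation}\label{eq.dav2}
\Bigl|\sum_{j\in I_k}\sigma_{k,j}(\omega)\tau_{k-1,j}(\omega')\Bigr|\le C\sqrt{kN_k}
\qquad(k\ge1,\ \omega\in\Omega_k,\ \omega'\in\Omega_{k-1}).
\end{equation}
For $\omega\in\Omega_k$ the function $\beta_\omega-\alpha_\omega$ is supported in $\Omega_{k-1}\cup\Omega_k\cup\Omega_{k+1}$. The required bound on these three sets follows, respectively, from \eqref{eq.dav2}, from \eqref{eq.dav1}, and from \eqref{eq.dav2} with $k+1$ in place of $k$.

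Finally choose the signs in $\rho_{k,j}=\pm\sigma_{k,j}$ at random. For a suitable choice
$$
\Bigl|\sum_{j\in I_k}\rho_{k,j}(\omega)e_{k,j}(\omega')\Bigr|\le C\sqrt{kN_k}
\qquad(\omega\in\Omega_k,\ \omega'\in\Omega_{k-1}\cup\Omega_k),
$$
which is the bound for $\psi_\omega$.
\end{proof}

\subsection*{The domain}
Let $E_k$ be the span of $\{e_{k,j}:j\in I_k\}$, and let $X$ be the closed span of all $E_k$, $k\ge1$, in the completion of $\cF$. By \eqref{eq.adm}, restriction to $\Omega_k$ extends to an operator $Q_k\colon X\to L_p(\Omega_k)$ of norm at most $A$. For $x\in X$ and $k\ge1$ define $\hat x_k\in\R^{I_k}$ by
\begin{equation}\label{eq.coef}
\hat x_k(j)=\langle Q_kx,\sigma_{k,j}\rangle=\langle Q_{k-1}x,\tau_{k-1,j}\rangle.
\end{equation}
The two expressions agree, because on finite linear combinations both give the coefficient of $e_{k,j}$. Since $p\ge2$, Bessel's inequality gives
\begin{equation}\label{eq.bessel}
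|\hat x_k|_2\le\|Q_kx\|_p\le A\|x\|.
\end{equation}

Put
$$
\lambda_k=N_k^{-\frac12(\frac12-\frac1p)}.
$$
As $p>2$, this sequence tends to zero exponentially. By \eqref{eq.adm} and Lemma~\ref{lem.davie} we have $\|e_{k,j}\|\le C$ and
\begin{equation}\label{eq.gain}
(3N_k)^{1/p}\bigl(\|\beta_\omega-\alpha_\omega\|+\|\psi_\omega\|\bigr)\le C\sqrt k\,\lambda_k^2\qquad(k\ge1,\ \omega\in\Omega_k).
\end{equation}

\subsection*{The target}
Now fix $n$, $r$ and $q$ as in Theorem~\ref{th.functional}, and let $m=n+1$. For $\bj=(j_1,\dots,j_m)$ write
$$
\sigma_{k,\bj}=\sigma_{k,j_1}\otimes\dots\otimes\sigma_{k,j_m},\qquad
\tau_{k,\bj}=\tau_{k,j_1}\otimes\dots\otimes\tau_{k,j_m}.
$$
These are functions on $\Omega_k^m$. Define an injective operator
$$
S_k\colon\R^{I_k}\to L_p(\Omega_k),\qquad S_ka=\sum_{j\in I_k}a(j)\rho_{k,j}.
$$
Let $w$ be a real function on $I_k^m$ and let $1\le i\le m$. Applying $S_k$ in the $i$-th variable turns $w$ into a function on $I_k^{i-1}\times\Omega_k\times I_k^{m-i}$. We denote by $\|w\|_{(i)}$ the $L_p$ norm of this function with respect to the product of the counting measures and the uniform probability. Since $\|S_ka\|_p\le\sqrt2\,|a|_1$ and $|a|_p\le|a|_2$, we have
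\begin{equation}\label{eq.cross}
\|a_1\otimes\dots\otimes a_m\|_{(i)}\le\sqrt2\,|a_i|_1\prod_{l\ne i}|a_l|_2.
\end{equation}

\begin{definition}\label{def.Y}
For $k\ge1$ let $F_k$ consist of all tuples $y_k=(z_k,w_{k,0},\dots,w_{k,m})$, where $z_k$ is a real function on $\Omega_k^m$ and each $w_{k,i}$ is a real function on $I_k^m$. The norm of $y_k$ is the $\ell_p$ norm of the $m+2$ numbers
$$
\lambda_k\|z_k\|_p,\quad k\,|w_{k,0}|_r,\quad\lambda_k\|w_{k,1}\|_{(1)},\quad\dots,\quad\lambda_k\|w_{k,m}\|_{(m)}.
$$
For $y=(y_k)\in(\sum F_k)_q$ and $\bj\in I_k^m$ put $c_{k,\bj}(y)=\langle z_k,\sigma_{k,\bj}\rangle$. We let $Y$ be the set of all $y$ such that, for every $k\ge1$,
\begin{align}
c_{k+1,\bj}(y)&=\langle z_k,\tau_{k,\bj}\rangle&&(\bj\in I_{k+1}^m),\label{eq.link}\\
c_{k,\bj}(y)&=\sum_{i=0}^mw_{k,i}(\bj)&&(\bj\in I_k^m).\label{eq.split}
\end{align}
\end{definition}

Each equation involves at most two of the summands $F_k$, and $Y$ is a closed subspace. If $r=p$, then each of the $m+2$ numbers above is the $\ell_p$ norm of a linear image of $y_k$, so $F_k$ is isometric to a subspace of some $\ell_p^d$. Thus $Y$ has the properties in the last two sentences of Theorem~\ref{th.functional}.

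\section{Truncation}\label{sec.trunc}

In this section we examine the decomposition \eqref{eq.split}. We first show that it forces the traces of multilinear mappings into $Y$ to be small.

\begin{lemma}\label{lem.trace}
For every $k\ge1$ and every $m$-linear mapping $B\colon E_k^m\to Y$,
$$
\Bigl|\frac1{N_k^m}\sum_{\bj\in I_k^m}c_{k,\bj}\bigl(B(e_{k,j_1},\dots,e_{k,j_m})\bigr)\Bigr|\le C\Bigl(\frac1k+\sqrt k\,\lambda_k\Bigr)\|B\|.
$$
\end{lemma}

\begin{proof}
Let $B_i$ be the $w_{k,i}$-component of $B$. By \eqref{eq.split} it is enough to estimate, for each $i=0,\dots,m$, the average over $\bj$ of
\begin{equation}\label{eq.entry}
B_i(e_{k,j_1},\dots,e_{k,j_m})(\bj).
\end{equation}
If $i=0$, each of these numbers has modulus at most $|B_0(e_{k,j_1},\dots,e_{k,j_m})|_r\le C\|B\|/k$.

Let $i\ge1$ and fix all indices $j_l$ with $l\ne i$. Define a linear mapping $T\colon E_k\to\R^{I_k}$ by
$$
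(Tx)(j)=B_i(e_{k,j_1},\dots,x,\dots,e_{k,j_m})(j_1,\dots,j,\dots,j_m),
$$
where $x$ and $j$ occupy the $i$-th places. The fixed indices carry the counting measure, so
$$
\|S_kTx\|_p\le\|B_i(e_{k,j_1},\dots,x,\dots,e_{k,j_m})\|_{(i)}\le C\lambda_k^{-1}\|B\|\,\|x\|.
$$
The functions $\rho_{k,j}$ are orthonormal, so $(Tx)(j)=\langle S_kTx,\rho_{k,j}\rangle$. Hence the average of \eqref{eq.entry} over $j_i$ equals
$$
\frac1{N_k}\sum_{j\in I_k}\langle S_kTe_{k,j},\rho_{k,j}\rangle=\Av_{\omega\in\Omega_k}(S_kT\psi_\omega)(\omega).
$$
Evaluation at a point has norm $(3N_k)^{1/p}$ on $L_p(\Omega_k)$. By \eqref{eq.gain} the last expression therefore has modulus at most $C\sqrt k\,\lambda_k\|B\|$. Averaging over the remaining indices finishes the proof.
\end{proof}

We now show that the $m$-th tensor power of $x$ can nevertheless be decomposed as in \eqref{eq.split} by a mapping of class $C^{m-1}$.

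\begin{lemma}\label{lem.lift}
There is $f\in\cB^n(X,Y)$ such that
\begin{equation}\label{eq.monomial}
c_{k,\bj}(f(x))=\hat x_k(j_1)\cdots\hat x_k(j_m)\qquad(x\in X,\ k\ge1,\ \bj\in I_k^m).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in C^\infty(\R)$ with $\eta(t)=t$ for $|t|\le1$ and $\eta(t)=0$ for $|t|\ge2$. Since $r>2n$, we may define $s_k\in(0,1]$ by
$$
s_k^{\,1-2n/r}=k^{-3}.
$$
Note that $s_k^{-1}$ is a fixed power of $k$. Define $C^\infty$ mappings $u_k,v_k\colon X\to\R^{I_k}$ by
$$
u_k(x)(j)=s_k\,\eta\bigl(\hat x_k(j)/s_k\bigr),\qquad v_k(x)=\hat x_k-u_k(x).
$$
Let $f_k\colon X\to F_k$ have the components
$$
z_k(x)=(Q_kx)^{\otimes m},\qquad w_{k,0}(x)=u_k(x)^{\otimes m},
$$
$$
w_{k,i}(x)=u_k(x)^{\otimes(i-1)}\otimes v_k(x)\otimes\hat x_k^{\otimes(m-i)}\qquad(1\le i\le m).
$$
The sum $\sum_{i=0}^mw_{k,i}(x)$ telescopes to $\hat x_k^{\otimes m}$. Together with \eqref{eq.coef} this shows that the sequence $f(x)=(f_k(x))_{k\ge1}$ satisfies \eqref{eq.link}, \eqref{eq.split} and \eqref{eq.monomial}. It remains to prove that
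\begin{equation}\label{eq.summable}
\sum_{k\ge1}\|f_k\|_{n,R}<\infty\qquad\text{for every }R>0.
\end{equation}
Indeed, $f$ then belongs to $\cB^n(X,(\sum F_k)_q)$ and takes its values in the closed subspace $Y$.

Fix $R$ and allow the constants to depend on it. Let $\|x\|\le R$ and write $s=s_k$. All derivatives below are taken at $x$ and evaluated on vectors of norm at most one. For $1\le l\le n$,
$$
u_k^{(l)}(x)[h^1,\dots,h^l](j)=s^{1-l}\,\eta^{(l)}\bigl(\hat x_k(j)/s\bigr)\,\hat h^1_k(j)\cdots\hat h^l_k(j).
$$
By \eqref{eq.bessel} this gives
\begin{equation}\label{eq.uder}
|u_k^{(l)}|_r\le|u_k^{(l)}|_2\le Cs^{1-l}\qquad(1\le l\le n).
\end{equation}
Also $|\eta(t)|\le C\min(|t|,1)$, so $|u_k|_2\le C$ and $|u_k|_\infty\le Cs$. Consequently
\begin{equation}\label{eq.uval}
|u_k|_r\le Cs^{1-2/r}.
\end{equation}

Let $0\le l\le n$. The $l$-th derivative of $w_{k,0}$ is a sum of at most $m^l$ tensors $u_k^{(l_1)}\otimes\dots\otimes u_k^{(l_m)}$ with $l_1+\dots+l_m=l$. If exactly $a$ of the orders $l_i$ are zero, then by \eqref{eq.uder} and \eqref{eq.uval} the $\ell_r$ norm of this tensor is at most $Cs^{m-l-2a/r}$. If $l\ge1$, then $a\le n$ and $m-l\ge1$, so the exponent is at least $1-2n/r$. If $l=0$, the exponent is $m(1-2/r)\ge1-2n/r$. In all cases
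\begin{equation}\label{eq.flat}
k\,|w_{k,0}^{(l)}|_r\le Cks^{1-2n/r}=Ck^{-2}.
\end{equation}

The vector $v_k^{(l)}$ vanishes at every $j$ with $|\hat x_k(j)|<s$. By \eqref{eq.bessel} there are at most $Cs^{-2}$ other indices. As $|v_k^{(l)}|_2\le Cs^{-l}$, the Cauchy--Schwarz inequality gives $|v_k^{(l)}|_1\le Cs^{-l-1}$. The $l$-th derivatives of $u_k$ and of $x\mapsto\hat x_k$ have $\ell_2$ norm at most $Cs^{-l}$. The product rule and \eqref{eq.cross} now yield
\begin{equation}\label{eq.sparse}
\|w_{k,i}^{(l)}\|_{(i)}\le Cs^{-n-1}\qquad(1\le i\le m,\ 0\le l\le n).
\end{equation}

Finally $\|z_k^{(l)}\|_p\le C$, because $\|Q_k\|\le A$. Combining this with \eqref{eq.flat} and \eqref{eq.sparse} we get
$$
\|f_k\|_{n,R}\le C\bigl(k^{-2}+\lambda_ks_k^{-n-1}\bigr).
$$
Since $\lambda_k$ decays exponentially, \eqref{eq.summable} follows.
\end{proof}

\section{Integration}\label{sec.int}

We now construct the compact set $K$ and the functional $J$. We need a measure on $K$ whose derivatives in the directions $\alpha_\omega$ and $\beta_\omega$, $\omega\in\Omega_k$, grow only polynomially with $k$. For $k\ge1$ put
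$$
V_k=\Bigl\{\frac1{N_k}\sum_{j\in I_k}e_{k,j}(\omega)\,e_{k,j}\ :\ \omega\in\Omega_{k-1}\cup\Omega_k\Bigr\}\subseteq E_k.
$$
If $\omega\in\Omega_k$, then $\alpha_\omega\in V_k$ and $\beta_\omega\in V_{k+1}$. We identify $E_k$ with $\R^{N_k}$ by means of the basis $(e_{k,j})$, and we take Lebesgue measure and gradients in these coordinates. The derivative in a direction $h$ is denoted by $\partial_h$.

\begin{lemma}\label{lem.density}
For every $k\ge1$ there is a $C^\infty$ probability density $\varphi_k$ on $E_k$, supported in $\{x\in E_k:\|x\|_\infty\le3k^{-2}\}$, such that the function $M_k=\max_{h\in V_k}|\partial_h\varphi_k|$ satisfies
$$
\int_{E_k}M_k\le Ck^3.
$$
\end{lemma}

\begin{proof}
Write $N=N_k$. For $\omega\in\Omega_{k-1}\cup\Omega_k$ let $b_\omega=(e_{k,j}(\omega))_{j\in I_k}\in\R^N$. There are at most $5N$ of these vectors, and their entries are bounded by $\sqrt2$. In coordinates, the supremum norm of an element of $E_k$ is
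$$
\mathfrak n(\xi)=\max_\omega|b_\omega\cdot\xi|,
$$
and $\max_{h\in V_k}|\partial_h\varphi|=\mathfrak n(\nabla\varphi)/N$ for every differentiable function $\varphi$.

Let $\gamma$ be the standard Gaussian density on $\R^N$ and let $t=\sqrt{4N\log(20N)}$. Each $b_\omega\cdot\xi$ is Gaussian with variance at most $2N$. So the Gaussian measure of $\{\mathfrak n>t\}$ is at most $5N\cdot2e^{-t^2/(4N)}=1/2$. Put
$$
\chi=\min\bigl(1,\max(0,2-\mathfrak n/t)\bigr).
$$
This function is Lipschitz, vanishes where $\mathfrak n\ge2t$, and satisfies $\int\chi\gamma\ge1/2$. Its partial derivatives are bounded by $\sqrt2/t$, so $\mathfrak n(\nabla\chi)\le2N/t\le t$ almost everywhere. Since $\nabla\gamma(\xi)=-\gamma(\xi)\xi$, we get $\mathfrak n(\nabla(\chi\gamma))\le3t\gamma$ almost everywhere. Thus the Lipschitz probability density $\varphi=\chi\gamma/\int\chi\gamma$ is supported in $\{\mathfrak n\le2t\}$ and satisfies $\int\mathfrak n(\nabla\varphi)\le6t$.

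Take the image of this probability measure under the dilation by the factor $k^{-2}/t$. The new density $\tilde\varphi$ is supported in $\{\mathfrak n\le2k^{-2}\}$, and
$$
\int\mathfrak n(\nabla\tilde\varphi)\le6k^2t^2\le Ck^3N.
$$
Let $\varphi_k$ be the convolution of $\tilde\varphi$ with a smooth probability density supported in $\{\mathfrak n\le k^{-2}\}$. As $\mathfrak n$ is a norm, convolution does not increase the last integral.
\end{proof}

Let $\mu_k$ be the probability measure on $E_k$ whose density is the $n$-fold convolution $\varphi_k^{*n}$. It is supported in the compact set $K_k=\{x\in E_k:\|x\|_\infty\le3nk^{-2}\}$. By \eqref{eq.adm} the elements of $K_k$ have norm at most $Ck^{-2}$ in $X$. Hence the summation map $(x_k)\mapsto\sum x_k$ is continuous from $\prod_kK_k$ to $X$. Let $K$ be its image, which is compact, and let $\mu$ be the image of the product measure $\bigotimes_k\mu_k$.

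Suppose that $h_1,\dots,h_l\in E_1+\dots+E_d$. The measure $\mu_1\otimes\dots\otimes\mu_d$ has a smooth compactly supported density on this direct sum. Apply $\partial_{h_1}\cdots\partial_{h_l}$ to the density, form the product with $\bigotimes_{k>d}\mu_k$, and take the image under the summation map. We obtain a finite signed measure on $K$, which we denote by $\mu[h_1,\dots,h_l]$. It does not depend on $d$, and it is symmetric and multilinear in $h_1,\dots,h_l$. For $l=0$ it is $\mu$ itself. If a real function $\zeta$ and its derivative $\partial_{h_1}\zeta$ are continuous in a neighbourhood of $K$, then Fubini's theorem and integration by parts in $E_1+\dots+E_d$ give
\begin{equation}\label{eq.parts}
\int\zeta\,d\mu[h_1,h_2,\dots,h_l]=-\int\partial_{h_1}\zeta\,d\mu[h_2,\dots,h_l].
\end{equation}

\begin{lemma}\label{lem.dominate}
For every $k\ge1$ there is a positive measure $\nu_k$ on $K$ such that $\nu_k(K)\le Ck^{3n}$ and
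$$
\bigl|\mu[h_1,\dots,h_n]\bigr|\le\nu_k\qquad\text{for all }h_1,\dots,h_n\in V_k\cup V_{k+1}.
$$
\end{lemma}

\begin{proof}
Suppose that $a$ of the vectors lie in $V_k$ and the other $n-a$ lie in $V_{k+1}$. Only the densities of $\mu_k$ and $\mu_{k+1}$ are differentiated, and we may let each derivative fall on a different factor of the convolution. The differentiated densities are then bounded in modulus by
$$
M_k^{*a}*\varphi_k^{*(n-a)}\qquad\text{and}\qquad M_{k+1}^{*(n-a)}*\varphi_{k+1}^{*a},
$$
where a convolution power with exponent zero is omitted. These functions are supported in $K_k$ and $K_{k+1}$. By Lemma~\ref{lem.density} the product of their integrals is at most $Ck^{3n}$. Use them in place of the densities of $\mu_k$ and $\mu_{k+1}$ in the definition of $\mu$, and let $\nu_k$ be the sum of the resulting measures over $a=0,\dots,n$.
\end{proof}

For a continuous mapping $g\colon K\to Y$ and $k\ge1$ define
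$$
J_k(g)=\frac{(-1)^m}{N_k^m}\sum_{\bj\in I_k^m}\int c_{k,\bj}(g(x))\,d\mu[e_{k,j_1},\dots,e_{k,j_m}](x).
$$
Each $J_k$ is linear and is continuous with respect to uniform convergence on $K$. If $g$ has continuous derivatives up to order $m$ in the directions of $E_k$ near $K$, then \eqref{eq.parts} gives
\begin{equation}\label{eq.Jsmooth}
J_k(g)=\int\frac1{N_k^m}\sum_{\bj\in I_k^m}c_{k,\bj}\bigl(\partial_{e_{k,j_1}}\cdots\partial_{e_{k,j_m}}g(x)\bigr)\,d\mu(x).
\end{equation}
The next lemma is the central estimate. Although \eqref{eq.Jsmooth} involves $m$ derivatives, the whole sequence $(J_k(g))$ is controlled by the first one.

\begin{lemma}\label{lem.cauchy}
If $g$ is a $Y$-valued mapping of class $C^1$ in a neighbourhood of $K$, then for all $k\ge1$
$$
|J_{k+1}(g)-J_k(g)|\le Ck^{3n+1/2}\lambda_k\sup_{x\in K}\|g'(x)\|,
$$
where $C$ depends neither on $k$ nor on $g$.
\end{lemma}

\begin{proof}
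Let $z(x)\in L_p(\Omega_k^m)$ be the $z_k$-component of $g(x)$, so that $\|z'(x)\|\le\lambda_k^{-1}\|g'(x)\|$. Write $\bo=(\omega_1,\dots,\omega_m)$ for points of $\Omega_k^m$. The definition of $c_{k,\bj}$ and the multilinearity of $\mu[\,\cdot\,]$ give
$$
J_k(g)=(-1)^m\,\Av_{\bo}\int z(x)(\bo)\,d\mu[\alpha_{\omega_1},\dots,\alpha_{\omega_m}](x).
$$
By \eqref{eq.link}, the next functional can be computed from the same component:
$$
J_{k+1}(g)=(-1)^m\,\Av_{\bo}\int z(x)(\bo)\,d\mu[\beta_{\omega_1},\dots,\beta_{\omega_m}](x).
$$
Put $\delta_\omega=\beta_\omega-\alpha_\omega$. The difference of the two measures is
$$
\sum_{i=1}^m\mu[\beta_{\omega_1},\dots,\beta_{\omega_{i-1}},\delta_{\omega_i},\alpha_{\omega_{i+1}},\dots,\alpha_{\omega_m}].
$$
In the $i$-th term use \eqref{eq.parts} to move the derivative in the direction $\delta_{\omega_i}$ onto $z$. The remaining $n$ directions belong to $V_k\cup V_{k+1}$, so Lemma~\ref{lem.dominate} gives
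\begin{equation}\label{eq.diff}
|J_{k+1}(g)-J_k(g)|\le\sum_{i=1}^m\int\Av_{\bo}\bigl|(z'(x)\delta_{\omega_i})(\bo)\bigr|\,d\nu_k(x).
\end{equation}

Fix $x$, $i$ and $\omega_i$. For any $\zeta\in L_p(\Omega_k^m)$, H\"older's inequality shows that the average of $|\zeta|$ over the other $m-1$ variables is at most $(3N_k)^{1/p}\|\zeta\|_p$. Apply this to $\zeta=z'(x)\delta_{\omega_i}$ and then average over $\omega_i$. By \eqref{eq.gain} the integrand in \eqref{eq.diff} is at most
$$
(3N_k)^{1/p}\lambda_k^{-1}\|g'(x)\|\max_{\omega\in\Omega_k}\|\delta_\omega\|\le C\sqrt k\,\lambda_k\|g'(x)\|.
$$
As $\nu_k(K)\le Ck^{3n}$, the lemma follows.
\end{proof}

\subsection*{Proof of Theorem~\ref{th.functional}}
Let $X$, $F_k$ and $Y$ be the spaces from Section~\ref{sec.spaces}, and let $K$ be the compact set defined above. The space $X$ does not depend on $n$, $q$ or $r$. The last two assertions of the theorem were checked after Definition~\ref{def.Y}.

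Let $g$ be of class $C^1$ near $K$. One application of \eqref{eq.parts} gives $|J_1(g)|\le C\sup_K\|g'\|$. Since $\sum_kk^{3n+1/2}\lambda_k<\infty$, Lemma~\ref{lem.cauchy} shows that
$$
J(g)=\lim_{k\to\infty}J_k(g)
$$
exists and satisfies (1). It is clearly linear in $g$.

To prove (2), let $g$ be of class $\Cl$ near $K$. By compactness there are $\delta>0$ and $\Lambda<\infty$ such that, for every $x\in K$, the derivative $g^{(n)}$ is defined and $\Lambda$-Lipschitz on the ball with centre $x$ and radius $2\delta$. Fix $k$. For $0<\e<\delta$ let $\kappa_\e$ be a smooth probability density on $E_k$ supported in $\{\xi:\|\xi\|\le\e\}$. On the $\delta$-neighbourhood of $K$ define
$$
g_\e(x)=\int_{E_k}g(x-\xi)\kappa_\e(\xi)\,d\xi.
$$
This mapping takes values in $Y$ and has continuous derivatives of all orders in the directions of $E_k$. Its $n$-th derivative is $\Lambda$-Lipschitz near each $x\in K$. So its $m$-th derivative along $E_k$ at $x$ is an $m$-linear mapping $E_k^m\to Y$ of norm at most $\Lambda$. By \eqref{eq.Jsmooth} and Lemma~\ref{lem.trace},
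$$
|J_k(g_\e)|\le C\Bigl(\frac1k+\sqrt k\,\lambda_k\Bigr)\Lambda.
$$
As $\e\to0$ we have $g_\e\to g$ uniformly on $K$, so the same bound holds for $J_k(g)$. Letting $k\to\infty$ we obtain $J(g)=0$.

Finally, let $f$ be the mapping from Lemma~\ref{lem.lift}. By \eqref{eq.monomial}, each $c_{k,\bj}\circ f$ is a monomial of degree $m$ in the coefficients $\hat x_k(j)$, and
$$
\partial_{e_{k,j_1}}\cdots\partial_{e_{k,j_m}}(c_{k,\bj}\circ f)
$$
is a constant, equal to the product of the factorials of the multiplicities of the indices in $\bj$. In particular it is at least $1$. Since $\mu$ is a probability measure, $m$ applications of \eqref{eq.parts} give $J_k(f)\ge1$ for every $k$. Hence $J(f)\ge1$, which proves (3). \qed

\begin{thebibliography}{99}

\bibitem{AFGJL} D. Azagra, R. Fry, J. G\'omez Gil, J. A. Jaramillo and M. Lovo, \emph{$C^1$-fine approximation of functions on Banach spaces with unconditional basis}, Q. J. Math. \textbf{56} (2005), 13--20.

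\bibitem{AFK} D. Azagra, R. Fry and L. Keener, \emph{Approximation of functions and their derivatives by analytic maps on certain Banach spaces}, arXiv:1011.4613.

\bibitem{BF} R. Bonic and J. Frampton, \emph{Smooth functions on Banach manifolds}, J. Math. Mech. \textbf{15} (1966), 877--898.

\bibitem{D} A. M. Davie, \emph{The approximation problem for Banach spaces}, Bull. London Math. Soc. \textbf{5} (1973), 261--266.

\bibitem{E} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. \textbf{130} (1973), 309--317.

\bibitem{HJ1} P. H\'ajek and M. Johanis, \emph{Smooth approximations}, J. Funct. Anal. \textbf{259} (2010), 561--582.

\bibitem{HJ2} P. H\'ajek and M. Johanis, \emph{Smooth Analysis in Banach Spaces}, De Gruyter, Berlin, 2014.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

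\bibitem{JZa} M. Johanis and L. Zaj\'{\i}\v{c}ek, \emph{On $C^1$ Whitney extension theorem in Banach spaces}, arXiv:2403.14317.

\bibitem{JZ} W. B. Johnson and M. Zippin, \emph{Subspaces and quotient spaces of $(\sum G_n)_{l_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. \textbf{17} (1974), 50--55.

\bibitem{Ka} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976), 45--90.

\bibitem{M} N. Moulis, \emph{Approximation de fonctions diff\'erentiables sur certains espaces de Banach}, Ann. Inst. Fourier (Grenoble) \textbf{21} (1971), no.~4, 293--345.

\bibitem{NS} A. S. Nemirovskii and S. M. Semenov, \emph{On polynomial approximation of functions on Hilbert space}, Mat. Sb. \textbf{92} (1973), 257--281.

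\bibitem{T} I. G. Tsar'kov, \emph{Smoothing of Hilbert-valued uniformly continuous maps}, Izv. Math. \textbf{69} (2005), 791--803.

\bibitem{Wa} Z. Wang, \emph{Whitney-type real-analytic approximation on Banach spaces I: The $C^0$ and $C^1$ cases}, arXiv:2611.12181.

\bibitem{Wh} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
\end{document}
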